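# Proof of a Smale–Williams attractor in an autonomous distributed system

Claude

*Autonomous unpublished manuscript*

Kruglov, Kuznetsov and Pikovsky proposed an autonomous medium of Swift–Hohenberg type whose Poincaré map appears in computations to have a Smale–Williams attractor. We prove that these equations have such an attractor for an open set of coefficients. The proof is analytical and concerns the partial differential equations without truncation. For an inhomogeneity with any odd wave number n ≥ 3, the attractor is uniformly hyperbolic and conjugate to the solenoid of degree 1 − n. It attracts all small initial perturbations outside a manifold of codimension two. We also derive the limiting map for the spatial phase and determine the asymptotically exact parameter window in which this solenoid exists.

**Key words:** Smale–Williams solenoid, hyperbolic attractor, Swift–Hohenberg equation, spatial phase, expanding circle map

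## *1. Introduction*

The Smale–Williams solenoid [1, 2] is the standard example of structurally stable chaos. It arises when a return map stretches an angular variable and contracts all other directions. Kuznetsov [3] found this behavior numerically in two alternately excited oscillators, and Wilczak [4] verified it with computer assistance. Kuptsov, Kuznetsov and Pikovsky [5] took as the angular variable the spatial phase of a Turing pattern in a periodically modulated medium.

Kruglov, Kuznetsov and Pikovsky [6] removed the modulation. Their autonomous medium produces a sequence of bursts, and the spatial phase is approximately multiplied by −2 from one burst to the next. Their evidence is numerical, and their hyperbolicity test was applied only to truncations of dimensions five and seven. We know of no proof for this medium at any parameter values.

Existing rigorous results for autonomous partial differential equations are of a different kind. The realization method of Poláčik and Vakulenko [7, 8] yields hyperbolic attractors, but in equations constructed to imitate a prescribed finite-dimensional flow. Computer-assisted proofs for the Kuramoto–Sivashinsky and Navier–Stokes equations [9, 10] give chaotic invariant sets, which are not shown to attract.

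Here we prove the existence of the solenoid in the equations of [6], with the values of the coefficients chosen in an asymptotic regime. The model and the qualitative mechanism belong to [6]. The idea of obtaining a solenoid from a return map that degenerates into an expanding circle map was used by Shilnikov and Turaev [11]. Our task is to follow a large burst in infinite dimensions with control of derivatives, and to analyze the resulting circle map, which is in general far from linear.

## *2. The main model and the result*

On the ring $\mathbb T=\mathbb R/2\pi\mathbb Z$ consider

$$
\begin{aligned}
\partial_tu+D(1+\partial_x^2)^2u&=\mu u+u^3-buv^2+\varepsilon v\cos nx,\\
\partial_tv&=-v+u^2v+u^2,
\end{aligned}\tag{1}
$$

where $n\ge3$ is odd. The computations in [6] use $D=1$, $b=1/5$, $n=3$.

The constants $D$ and $b$ can be moved out of the first equation. Put $\gamma=1/D$ and $\sigma=\sqrt{5b/D}$, and take $Dt$, $\sqrt\gamma\,u$, $\sigma v$ as new variables. The first equation becomes exactly that of [6], with rescaled $\mu$ and $\varepsilon$. The second becomes $\partial_tv=-\gamma v+u^2v+\sigma u^2$.

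The state is $z=(u,v)\in X=H^1(\mathbb T)\times H^1(\mathbb T)$, and $\|\cdot\|$ denotes the norm of $H^1$ or $X$. The nonlinearity is a polynomial map of $X$. Hence (1) defines a local semiflow, smooth in time and initial data for $t>0$ [12]. Let $\Pi$ be the orthogonal projector onto the span of $\cos x,\sin x$, and put $Q=1-\Pi$ and $L=(1+\partial_x^2)^2$. If $\Pi u=A\cos(x-\varphi)$ with $A>0$, we call $A$ the amplitude and $\varphi$ the phase.

A cycle of the dynamics has three stages. First, the pattern grows explosively and produces two narrow peaks of $v$, which extinguish it. Next, the decaying peaks act through $\varepsilon v\cos nx$ and leave a small seed with a new phase. Finally, the seed grows. The peaks damp the cosine and sine components of the seed at different rates. The resulting distortion turns out to be governed by

$$
\kappa=(8\ell)^{(1-\mu)/2},\qquad \ell=\ln(1/b).
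$$

For a constant $K$ put $h=b^{K/4}$, and define the section

$$
\Sigma=\bigl\{u=h\cos(x-\varphi)+h^{3/2}\xi_1,\ \ v=h^{3/2}\xi_2:\ \ \varphi\in\mathbb T,\ \Pi\xi_1=0,\ \|\xi\|\le1\bigr\}.
$$

It is an infinite-dimensional solid torus with coordinates $(\varphi,\xi)$. By the solenoid of degree $d$ we mean the shift on the sequences $(a_j)_{j\in\mathbb Z}$ in $\mathbb T$ with $a_{j+1}=d\,a_j$.

**Theorem.** *There is a constant $K$ with the following property. Let $n\ge3$ be odd, and let $J$ be a compact subset of $[1,\infty)\setminus\{2,n^2\}$. Suppose that $b>0$ is small enough, depending on $n$ and $J$, and that*

$$
\kappa\in J,\qquad D\ge b^{-K},\qquad e^{-1/b}\le\varepsilon\le b^K. \tag{2}
$$

*Then the first return map $P:\Sigma\to\Sigma$ of (1) is everywhere defined, smooth and injective. Put $\Lambda=\bigcap_{j\ge0}P^j(\Sigma)$.*

*(i) As $b\to0$, uniformly under (2), the $C^1$ distance from $P$ to the map $(\varphi,\xi)\mapsto(F_r(\varphi),0)$ tends to zero, where*

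$$
F_r(\varphi)=\varphi-\arg(\cos n\varphi+ir\sin n\varphi),\qquad r=2n/\kappa. \tag{3}
$$

*(ii) Every solution that starts sufficiently near zero, and not on the local stable manifold of zero, reaches $\Sigma$. That manifold has codimension two.*

*(iii) If $2<\kappa<n^2$, then $\Lambda$ is compact, is uniformly hyperbolic with one unstable direction, and attracts $\Sigma$ exponentially. The map $P|_\Lambda$ is topologically conjugate to the solenoid of degree $1-n$.*

*(iv) If $\kappa>n^2$, then $P$ has an asymptotically stable fixed point. If $\kappa<2$, then some iterate of $P$ has more fixed points than the same iterate of that solenoid. In both cases the conjugacy in (iii) is impossible.*

**Conventions.** The letter $C$ denotes constants depending on $n$ and $J$. The letter $M$ denotes a power $b^{-c}$ with an absolute exponent $c$, independent of $K$. Both may change from line to line. We fix $K$ so large that $Mh^{1/2}\le b^5$ for each of the finitely many $M$ below, and then take $b$ small. By (2), $\varepsilon\le h^4$, $D\ge h^{-4}$, $\tfrac12\le\mu\le1$, and $\mu\to1$.

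## *3. The single-mode model*

Set $\varepsilon=0$ and project the first equation of (1) by $\Pi$, keeping all harmonics of $v$. This model has solutions

$$
Z=\bigl(A(t)\cos(x-\varphi),\ V(t,x-\varphi)\bigr).
$$

Write $y=A^2$ and let $\langle\cdot\rangle$ denote the spatial mean. Then

$$
\dot y=y\bigl(2\mu+\tfrac32y-4bG\bigr),\qquad \partial_tV=-V+y(1+V)\cos^2x,\qquad G=\langle V^2\cos^2x\rangle. \tag{4}
$$

We take $y(0)=h^2$ and $V(0)=0$, and put $\theta(t)=\int_0^ty$.

**Lemma 1.** *There is a time $t_0>1$ such that, with $t_1=t_0+2$ and $t_2=t_1+3\ell$, the solution of (4) exists on $[0,t_2]$ and has these properties.*

*(a) $A\ge he^{\mu t}$ on $[0,t_0]$, $e^{\mu t_0}\le3/h$, and $V(t_0,0)\ge1/3$.*

*(b) $\Theta:=\theta(t_1)=2\ell+o(\ell)$, and $y\le\exp(-b^{-2})$ on $[t_1,t_2]$. Also $y+\|V\|_{C^2}\le M$ on $[0,t_2]$.*

*(c) The profile $W=V(t_1,\cdot)$ satisfies $\|W\|_{C^2}\le b^{-2+o(1)}$. The numbers*

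$$
d_1=2b\langle W^2\cos^2x\rangle,\qquad d_2=2b\langle W^2\sin^2x\rangle,
$$
$$
f_1=2\langle W\cos x\cos nx\rangle,\qquad f_2=2\langle W\sin x\sin nx\rangle
$$

*satisfy*

$$
d_j=b^{-3+o(1)},\qquad f_j=b^{-2+o(1)},\qquad \frac{d_2}{d_1}\sim\frac1{4\Theta},\qquad \frac{f_2}{f_1}\sim\frac n{2\Theta}. \tag{5}
$$

*Proof.* Use $\theta$ as the independent variable, with inverse function $t(\theta)$, and write $c=\cos x$. Integrating (4) gives

$$
V=c^2\int_0^\theta e^{-(t-t(s))}e^{c^2(\theta-s)}\,ds,\qquad
ye^{-3\theta/2}=h^2+\int_0^\theta e^{-3s/2}(2\mu-4bG)\,ds. \tag{6}
$$

Therefore

$$
0\le V\le e^\theta-1,\qquad \|V\|_{C^2}\le C(1+\theta)^3e^\theta,\qquad y\le2e^{3\theta/2}.
$$

For $\theta\le1$ we have $4bG\le12b\theta^2$. Hence $dy/d\theta\ge1/2$ and $y\ge\theta/2$. This gives $4bG\le\frac32y$, so $\dot y\ge2\mu y$. Define $t_0$ by $\theta(t_0)=1$. Since $y(t_0)<9$, the first two claims of (a) follow. Also $t_0-t(s)\le2\ln(1/s)$ for $s\le1$, so $V(t_0,0)\ge\int_0^1s^2ds=1/3$.

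Let $\theta_-=2\ln(1/(32b))$. For $1\le\theta\le\theta_-$, formula (6) and $G\le e^{2\theta}$ give

$$
ye^{-3\theta/2}\ge\tfrac23(1-e^{-3/2})-8be^{\theta/2}\ge\tfrac14 .
$$

Since $4\int_1^\infty e^{-3\theta/2}d\theta<1$, the value $\theta_-$ is reached before time $t_0+1$.

As long as $t\le t_1$ and $\theta\ge2$, formula (6) gives $V\ge e^{-2}(e^{c^2(\theta-1)}-1)$. Integration over $|x|\le\theta^{-1/2}$ yields $G\ge C^{-1}e^{2\theta}\theta^{-1/2}$. The second expression in (6) is positive, so

$$
b\int_2^\theta e^{s/2}s^{-1/2}\,ds\le C .
$$

Thus $\theta\le2\ell+o(\ell)$, and the solution exists up to $t_1$. On $[t_0+1,t_1]$ we now have $\theta=2\ell+o(\ell)$ and $bG\ge b^{-3+o(1)}$. Integrating $\dot y/y$ over this interval gives

$$
\ln y(t_1)\le C\ell-b^{-3+o(1)} .
$$

Afterwards $\dot y\le4y$ while $y\le1$. This proves (b).

By (6), $W=e^{\Theta c^2}m(c^2)$, where

$$
m(\eta)=\eta\int_0^\Theta e^{-(t_1-t(s))}e^{-\eta s}\,ds .
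$$

On $[0,1]$ we have $0\le m\le1$. On $[\frac12,1]$ we have $|m'|\le C$ and $m\ge1/C$, the latter from the range $1\le s\le2$. Because $n$ is odd, all four integrands in (c) have period $\pi$. On $|x|\le\pi/2$ substitute $x=s/\sqrt\Theta$. Then $e^{-\Theta}W/m(1)\to e^{-s^2}$, with majorant $Ce^{-4s^2/\pi^2}$. Dominated convergence gives (5), since the normalized second moments of $e^{-2s^2}$ and $e^{-s^2}$ are $1/4$ and $1/2$. ∎

We next compute the seed. Put $\tau=t-t_1$ and $v_0=e^{-\tau}W(x-\varphi)$. Let $w_0$ solve

$$
\dot w_0=\mu w_0+\Pi\bigl(v_0\cos nx-bv_0^2w_0\bigr),\qquad w_0(0)=0. \tag{7}
$$

Since $W$ is even,

$$
w_0=B_1\cos n\varphi\,\cos(x-\varphi)-B_2\sin n\varphi\,\sin(x-\varphi),
$$

where $\dot B_j=(\mu-d_je^{-2\tau})B_j+f_je^{-\tau}$ and $B_j(0)=0$. With $\nu=(1+\mu)/2$ and $s_j(\tau)=\frac12d_je^{-2\tau}$, the solution is

$$
B_j(\tau)=\frac{f_j}2\Bigl(\frac2{d_j}\Bigr)^{\nu}e^{\mu\tau+s_j(\tau)}\int_{s_j(\tau)}^{s_j(0)}s^{\nu-1}e^{-s}\,ds .
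$$

By (5), $s_j(0)\to\infty$ and $s_j(3\ell)\to0$. So at $\tau=3\ell$ the integral is $\Gamma(\nu)+o(1)$, and

$$
B_1=b^{-2+o(1)},\qquad
r':=\frac{B_2}{B_1}\sim\frac{f_2}{f_1}\Bigl(\frac{d_1}{d_2}\Bigr)^{\nu}\sim2n(4\Theta)^{(\mu-1)/2}\sim\frac{2n}\kappa. \tag{8}
$$

The phase of $w_0(3\ell)$ is exactly $F_{r'}(\varphi)$.

## *4. Poincaré map of the distributed system*

We now show that solutions of (1) follow this description. Let $\partial$ denote differentiation with respect to the initial point $(\varphi,\xi)\in\Sigma$, and write $\|f\|_*=\|f\|+\|\partial f\|$. All estimates are uniform on $\Sigma$. Note that $\|fg\|_*\le C\|f\|_*\|g\|_*$.

The bound $\|e^{-DLt}Q\|\le e^{-Dt}$ will be used in two ways.

First, suppose that $\dot p=-DLp+ap+g$ on $[s,t]$ with $\|a\|\le M$, and let $|\lambda|\le M$. Write $|p|_\lambda=\sup_{s\le t'\le t}e^{-\lambda(t'-s)}\|p(t')\|$. Duhamel's formula gives $|Qp|_\lambda\le\|p(s)\|+2|ap+g|_\lambda/D$. Since $\|\Pi p\|\le C\|p\|_{L^2}$ and $M/D$ is small,

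$$
|p|_\lambda\le C\Bigl(\|p(s)\|+\sup_{s\le t'\le t}e^{-\lambda(t'-s)}\|p(t')\|_{L^2}+|g|_\lambda/D\Bigr). \tag{9}
$$

Second, in a linear equation with coefficients bounded by $M$, a forcing term $Qk$ with $\|k\|_*\le M$ acts like a forcing of size $M/D$. Indeed, subtract from the unknown the function $\int_0^te^{-DL(t-s)}Qk\,ds$, whose norm $\|\cdot\|_*$ is at most $M/D$.

**Lemma 2 (burst).** *A solution starting on $\Sigma$ exists on $[0,t_2]$, and there*

$$
\|z-Z\|_*\le Mh^{3/2}e^{\mu t}\le Mh^{1/2}. \tag{10}
$$

*Proof.* Abbreviate $Z=(U,V)$. The linearization of (1) along $Z$ at $\varepsilon=0$ is

$$
\dot p=-DLp+(\mu+3U^2-bV^2)p-2bUVq,\qquad
\dot q=(U^2-1)q+2U(1+V)p .
$$

Take $E=\|p\|_{L^2}^2+b\|q\|_{L^2}^2$. In $\dot E$ the large terms containing $UV$ cancel. The remaining cross term obeys $2b|Upq|\le byp^2+bq^2$. Therefore

$$
\dot E\le2(\mu+4y)E .
$$

By Lemma 1, $e^{4\theta(t_2)}\le M$, so the $L^2$ norm of $p$ grows at most like $Me^{\mu(t-s)}$. The equation for $q$ is solved pointwise in $x$ and gives $|q|_\mu\le M(\|q(s)\|+|p|_\mu)$. Apply (9) with $g=-2bUVq$ and absorb the term $M|p|_\mu/D$. The propagator of the linearization on $X$ is thus bounded by $Me^{\mu(t-s)}$.

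The difference $\zeta=z-Z$ solves this linear equation with two forcing terms. One is $(Qk,0)$, where $k=U^3-bUV^2$. The other has norm at most $M(\|\zeta\|^2+\varepsilon)$ while $\|\zeta\|\le1$. We have $\|\zeta(0)\|\le h^{3/2}$, $t_2\le M$ and $e^{\mu t_2}\le M/h$. Hence $S(t)=\sup_{s\le t}e^{-\mu s}\|\zeta(s)\|$ satisfies

$$
S\le M\bigl(h^{3/2}+S^2/h\bigr).
$$

By continuity and the choice of $K$, $S\le Mh^{3/2}$ up to $t_2$.

The derivative $\partial\zeta$ solves the same linear equation with forcing $(Q\partial k,0)+B(\partial\zeta+\partial Z)$. Here $B$ is the difference between the linearizations along $z$ and $Z$, so $\|B\|\le M(\|\zeta\|+\varepsilon)$. Since $\|\partial\zeta(0)\|\le h^{3/2}$, $\|\partial Z\|\le M$ and $\int_0^{t_2}\|B\|\,dt\le Mh^{1/2}$, Duhamel's formula gives (10) for $\partial\zeta$ too. ∎

The error in (10) is much larger than the seed, so the seed needs a separate estimate.

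**Lemma 3 (seed).** *Put $\rho=\varepsilon B_1(3\ell)$. Then $\varepsilon\le\rho\le h^3$, and*

$$
\Bigl\|\frac{u(t_2)}\rho-\frac{w_0(3\ell)}{B_1(3\ell)}\Bigr\|_*\le b,\qquad \|v(t_2)\|_*\le b^{1/2}.
$$

*Proof.* The bounds on $\rho$ follow from (8). Put $a=u^2-bv^2$. By Lemmas 1 and 2, for $0\le\tau\le3\ell$,

$$
\|v-v_0\|_*+\|a+bv_0^2\|_*\le Mh^{1/2}. \tag{11}
$$

This gives the bound on $v(t_2)$, because $\|v_0(3\ell)\|_*\le b^{1+o(1)}$.

Let $\Psi(\tau,s)$ be the propagator of $\dot p=-DLp+(\mu+a)p$. By (11), $a\le1-bv_0^2$ pointwise, so $\Psi$ is bounded on $L^2$ by $e^{2(\tau-s)}$. For $\tau\le1$, the inequality $p^2\ge\frac12(\Pi p)^2-(Qp)^2$ gives

$$
\int\bigl(D\,pLp+bv_0^2p^2\bigr)dx\ \ge\ (D-M)\|Qp\|_{L^2}^2+\tfrac12e^{-2}\min(d_1,d_2)\|\Pi p\|_{L^2}^2 .
$$

By (5), $\Psi$ is therefore bounded on $L^2$ by $e^{-(\tau-s)/b^2}$ for $0\le s\le\tau\le1$. Inequality (9) transfers both bounds to $H^1$. Using

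$$
\partial\Psi(\tau,s)=\int_s^\tau\Psi(\tau,s')\,\partial a(s')\,\Psi(s',s)\,ds'
$$

and $\Psi(3\ell,0)=\Psi(3\ell,1)\Psi(1,0)$, we obtain

$$
\|\Psi(\tau,s)\|_*\le M,\qquad \|\Psi(3\ell,0)\|_*\le Me^{-1/b^2}.
$$

By (1) and (7), the function $p=u/\varepsilon-w_0$ solves the equation defining $\Psi$ with forcing

$$
(a+bv_0^2)w_0+(v-v_0)\cos nx+Q\bigl(v_0\cos nx-bv_0^2w_0\bigr).
$$

Here $\|w_0\|_*\le M$, and $\|p(0)\|_*\le1/\varepsilon\le e^{1/b}$ by (10). Consequently

$$
\|p(3\ell)\|_*\le M\bigl(e^{1/b-1/b^2}+h^{1/2}+1/D\bigr)\le b .
$$

Division by $B_1(3\ell)\ge1$ completes the proof. ∎

**Lemma 4 (regrowth).** *Consider initial data $u=\rho\bar w$, $v=\bar v$, where $0<\rho\le h^3$ is a constant and*

$$
\|\bar w\|_*\le C,\qquad \|\Pi\bar w\|\ge1/C,\qquad (1+\varepsilon/\rho)\|\bar v\|_*\le2b^{1/2}.
$$

*The amplitude increases strictly until it equals $h$. At that moment the solution crosses $\Sigma$ transversally, at a point $(\varphi',\xi')$ with*

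$$
\|\varphi'-\operatorname{phase}(\bar w)\|_*\le Cb^{1/2},\qquad \|\xi'\|_*\le Ch^{1/2}.
$$

*Proof.* Restart time at zero, and put $R=\rho e^{\mu t}$ and $u=Rw$. Then

$$
\dot w=-DLw+(R^2w^2-bv^2)w+(\varepsilon/R)v\cos nx,\qquad \dot v=-v+R^2w^2(1+v).
$$

Work on the interval where $R\le C_1h$, with $C_1$ a large constant. While $\|w\|_*\le\|\bar w\|_*+1$ and $\|v\|_*\le1$, we have

$$
\|v\|_*\le e^{-t}\|\bar v\|_*+CR^2 .
$$

So $\|\dot w+DLw\|_*\le C(R+b^{1/2}e^{-t})$, and the time integral of this bound is at most $Cb^{1/2}$. The provisional bounds therefore hold on the whole interval, and

$$
\|\Pi w-\Pi\bar w\|_*+\|\Pi\dot w\|\le Cb^{1/2}.
$$

The logarithm of the amplitude grows at the rate $\mu+o(1)$. The amplitude reaches $h$ at a time $T$ with $R(T)$ comparable to $h$. The implicit function theorem gives $\|\partial T\|\le C$, and the estimate for $\varphi'$ follows.

Since $\mu\le1$, we have $e^{-T}\le\rho/R(T)\le Ch^2$. On $[T-3,T]$, therefore,

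$$
\|u\|_*\le Ch,\qquad \|v\|_*+\|\dot v\|\le Ch^2,\qquad \dot u+DLu=f\ \text{ with }\ \|f\|_*\le Ch .
$$

Duhamel's formula gives $\|Qu\|_*\le Ch/D$ at time $T$, where $\partial$ is taken at fixed time.

To account for the variation of $T$ we also need to bound $Q\dot u$. Taking the $H^1$ product of the equation with $u$ gives a time in $[T-3,T-2]$ at which $D\|L^{1/2}u\|^2\le Ch^2$. Taking the product with $\dot u$ then gives a time in $[T-2,T-1]$ at which $\|\dot u\|\le Ch$. Now $\ddot u+DL\dot u=\dot f$ with $\|\dot f\|\le C(\|\dot u\|+\|\dot v\|)$. Gronwall's inequality gives $\|\dot u\|\le Ch$ on $[T-1,T]$, and Duhamel's formula gives $\|Q\dot u(T)\|\le Ch/D$.

Thus $\xi'=h^{-3/2}(Qu,v)|_{t=T}$ and its total derivative are $O(h^{1/2})$. ∎

**Proof of (i).** Lemmas 2–4 define a smooth return map within $Cb^{1/2}$ of $(F_{r'},0)$ in $C^1$. By (8), $r'-r\to0$.

This is the first return, as the following four intervals show.

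- On $(0,1]$, estimate (10) gives $\Pi\dot u=\mu\Pi u+o(h)$, so the amplitude increases from $h$.
- On $[1,t_0]$, the amplitude is at least $he^{\mu t}(1-Mh^{1/2})>h$.
- On $[t_0,t_2]$, we have $V(t,0)\ge\frac13e^{-(t-t_0)}\ge b^4$, so $\|v\|>h^{3/2}$ by (10).
- From $t_2$ until the crossing in Lemma 4, the amplitude is below $h$.

Injectivity follows from the classical backward uniqueness argument [13]. The difference $\zeta$ of two solutions satisfies $\dot\zeta+\mathcal A\zeta=B(t)\zeta$, where $\mathcal A=\operatorname{diag}(DL,0)$ is self-adjoint and $B$ is bounded. While $\zeta\ne0$, the quotient $N=(\mathcal A\zeta,\zeta)/\|\zeta\|^2$ obeys

$$
\dot N\le\tfrac12\|B\|^2,\qquad \frac{d}{dt}\ln\|\zeta\|\ge-N-\|B\| .
$$

So $\zeta$ cannot vanish in finite time. Suppose that $P(z_1)=P(z_2)$, with return times $T_1\le T_2$. Then the solution from $z_2$ passes through $z_1$ at time $T_2-T_1<T_2$. Since $T_2$ is its first return time, $T_1=T_2$ and $z_1=z_2$. ∎

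**Proof of (ii).** The linearization at zero is triangular. It has the double eigenvalue $\mu$, with eigenspace $\{Qu=0,\ v=0\}$, and the rest of its spectrum is negative and bounded away from zero.

Points of the local unstable manifold with small amplitude $\rho$ have $Qu,v=O(\rho^2)$. With the parameters fixed and $\rho$ small enough, Lemma 4 applies to this circle of points. Their orbits cross the interior of $\Sigma$ transversally, and so do the orbits from a neighborhood of the circle. By the saddle-point property [12], every orbit starting sufficiently near zero and off the local stable manifold enters that neighborhood. ∎

## *5. Hyperbolicity and the boundaries of the window*

The map (3) has degree $1-n$ and derivative

$$
F_r'(\varphi)=1-\frac{nr}{\cos^2n\varphi+r^2\sin^2n\varphi}. \tag{12}
$$

The window $2<\kappa<n^2$ corresponds to $2/n<r<n$. For $r\ge n/2$ the inequality $|F_r'|>1$ fails at some points, so expansion has to be proved for iterates.

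We use two classical theorems. By Fatou's theorem [14], every attracting or parabolic cycle of a rational map of degree at least two attracts a critical orbit. By Mañé's theorem [15], a $C^2$ circle covering of degree $d$, $|d|\ge2$, without critical points and with all periodic orbits hyperbolic repelling, has an iterate whose derivative exceeds one in modulus everywhere.

**Lemma 5.** *If $2/n<r<n$, then $|(F_r^N)'|>1$ everywhere for some $N$.*

*Proof.* By (12), $F_r'\le1-n\min(r,1/r)<0$. The case $r=1$ is linear. Otherwise put $\omega=e^{2in\varphi}$ and $\beta=(r-1)/(r+1)$. In the variable $\omega$, the map $F_r$ becomes

$$
\mathcal R(\omega)=\omega\Bigl(\frac{1-\beta\omega}{\omega-\beta}\Bigr)^n .
$$

The critical points of $\mathcal R$ are $\beta$, $1/\beta$ and the two roots of

$$
(1-\beta\omega)(\omega-\beta)=n(1-\beta^2)\omega .
$$

This quadratic has real coefficients, and the product of its roots is one. Non-real roots would lie on the unit circle, which $F_r'\ne0$ excludes. So all critical orbits stay on the extended real line.

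A cycle on the unit circle has a real multiplier. If it is not repelling, it is attracting or parabolic, and by Fatou's theorem it lies in $\{1,-1\}$. But $\mathcal R(-1)=\mathcal R(1)=1$, since $n$ is odd, and the multiplier at $1$ is $1-nr<-1$. Hence all periodic orbits of $F_r$ are repelling, and Mañé's theorem applies. ∎

By compactness of $J$, it suffices to prove (iii) and (iv) along sequences with $b\to0$ and $r$ convergent. Let $F$ be the limiting circle map.

**Proof of (iii).** Lemma 5 allows a smooth change of the angular coordinate after which $|F'|\ge\lambda>1$. Write $P=(F+e,g)$, where $e$ and $g$ have $C^1$ norms at most $\delta$, and $\delta\to0$ by (i). We use the norm $\max(|\varphi|,\|\xi\|)$ on tangent vectors.

*Conjugacy.* Fix a small $\eta>0$. Given a complete orbit $a=(a_j)_{j\in\mathbb Z}$ of $F$, consider sequences $(\varphi_j,\xi_j)$ in $\Sigma$ with $|\varphi_j-a_j|\le\eta$. Transform them by

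$$
\varphi_j\mapsto F_j^{-1}\bigl(\varphi_{j+1}-e(\varphi_j,\xi_j)\bigr),\qquad \xi_j\mapsto g(\varphi_{j-1},\xi_{j-1}), \tag{13}
$$

where $F_j^{-1}$ is the inverse branch taking $a_{j+1}$ to $a_j$. For small $\delta$ this is a contraction of the space of such sequences, with a constant $q<1$ in the supremum metric. Its fixed point is the unique complete orbit of $P$ whose phases stay $\eta$-close to $a$. Denote the point of this orbit with index zero by $H(a)$.

Each relation in (13) involves only neighboring indices. Hence two orbits of $P$ whose phases stay close for $|j|\le N$ differ by at most $Cq^N$ at $j=0$. In particular, $H$ is continuous.

Conversely, since $P$ is injective, each point of $\Lambda$ lies on exactly one complete orbit. Its phases form a $\delta$-pseudo-orbit of the expanding map $F$. They stay within $\delta/(\lambda-1)$ of an orbit of $F$, and by expansivity no other orbit of $F$ stays $\eta$-close to them.

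So $H$ is a continuous bijection from the compact space of complete orbits of $F$ onto $\Lambda$, and it conjugates the shift to $P$. An expanding circle map of degree $1-n$ is conjugate to $\varphi\mapsto(1-n)\varphi$ [16]. This identifies $P|_\Lambda$ with the solenoid.

*Attraction.* Shadow the phases of a forward orbit of $P$ by an orbit of $F$, and extend the latter backwards. The preceding comparison gives $\operatorname{dist}(P^Nz,\Lambda)\le Cq^N$ for every $z\in\Sigma$.

*Splitting.* Write the derivative of $P$ in blocks $P_{ij}$. Then $|P_{11}|\ge\lambda-\delta$, and the other blocks have norms at most $\delta$. We seek $E^u$ as the line spanned by $(1,s)$, and $E^s$ as the graph of a linear functional $\chi$ of $\xi$. Invariance means

$$
s\circ P=\frac{P_{21}+P_{22}s}{P_{11}+P_{12}s},\qquad
\chi=\frac{(\chi\circ P)P_{22}-P_{12}}{P_{11}-(\chi\circ P)P_{21}} .
$$

Since $P|_\Lambda$ is a homeomorphism, each equation defines a contraction on the continuous fields over $\Lambda$ of norm at most $1/2$. The fixed points give a continuous invariant splitting $E^u\oplus E^s$. The derivative expands $E^u$ by a factor at least $\lambda-2\delta>1$, and its norm on $E^s$ is at most $2\delta$. ∎

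**Proof of (iv).** If $\kappa>n^2$, then $0<r<2/n$. We have $F(0)=0$ and $|F'(0)|=|1-nr|<1$. By (i), $P$ is a contraction of a neighborhood of $(0,0)$ into itself, so it has a stable fixed point. The solenoid has none.

If $\kappa<2$, then $r>n$. Lift $F$ to an odd function on $\mathbb R$, and put $d=1-n$ and $\varphi_*=\pi/(2n)$. For every integer $j$,

$$
F(j\varphi_*)=dj\varphi_*,\qquad F(2j\varphi_*+s)=2dj\varphi_*+F(s).
$$

Also $-F(s)\ge(n-1)s$ on $[0,\varphi_*]$. The images of any interval $[0,s_0]$ under iterates of $-F$ therefore eventually cover $[0,4\pi]$. So there are arbitrarily small $s>0$ for which $(-1)^kF^k(s)=4\pi$ for some $k$.

By (12), $F'(\varphi_*)=1-n/r>0$. Choose $\varphi_-<\varphi_*<\varphi_+$ close together, with $F(\varphi_\pm)=F(\varphi_*)\pm s$. Since $d$ is even, $F(\varphi_*)$ is a multiple of $2\varphi_*$. With $N=k+1$ we obtain

$$
F^N(\varphi_+)-F^N(\varphi_-)=(-1)^k\,8\pi .
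$$

This sign is opposite to that of $d^N-1$. Over a full period, $F^N(\varphi)-\varphi$ changes by $2\pi(d^N-1)$. On the arc $[\varphi_+,\varphi_-+2\pi]$ it therefore changes by more than $2\pi|d^N-1|+6\pi$ in modulus. It takes values in $2\pi\mathbb Z$ at more than $|d^N-1|$ points of this arc, and so does every sufficiently close continuous function.

For fixed $\varphi$, the second component of $P^N$ is a contraction in $\xi$, with a fixed point $\xi(\varphi)$ depending continuously on $\varphi$. The first component of $P^N(\varphi,\xi(\varphi))$ is uniformly close to $F^N(\varphi)$. Hence $P^N$ has more than $|d^N-1|$ fixed points, all in $\Lambda$. The $N$th iterate of the solenoid has exactly $|d^N-1|$. ∎

## *6. Conclusion*

The autonomous medium (1) has uniformly hyperbolic Smale–Williams attractors of degrees $-2,-4,-6,\dots$, according to the wave number of the inhomogeneity. They exist for open sets of parameters and are reached from small perturbations of the rest state. The Poincaré map on the attractor has topological entropy $\ln(n-1)$. At $\kappa=2n$ the limiting phase map is linear, so the positive Lyapunov exponent tends to $\ln(n-1)$ as $b\to0$, while all others tend to $-\infty$.

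For the inhomogeneity $\cos3x$ of [6], the window is

$$
2<\bigl(8\ln(1/b)\bigr)^{(1-\mu)/2}<9,
$$

and neither boundary can be moved in the limit considered.

The theorem is asymptotic, and we have not evaluated $K$ or the threshold for $b$. In particular, it does not cover the point $D=1$, $b=1/5$, $\mu=\varepsilon=0.03$ simulated in [6]. That point has $\kappa\approx3.5$, inside the window, but the evidence for hyperbolicity there remains numerical.

## *References*

1. S. Smale, Differentiable dynamical systems, *Bull. Amer. Math. Soc.* **73** (1967), 747–817.
2. R. F. Williams, Expanding attractors, *Publ. Math. IHÉS* **43** (1974), 169–203.
3. S. P. Kuznetsov, Example of a physical system with a hyperbolic attractor of the Smale–Williams type, *Phys. Rev. Lett.* **95** (2005), 144101.
4. D. Wilczak, Uniformly hyperbolic attractor of the Smale–Williams type for a Poincaré map in the Kuznetsov system, *SIAM J. Appl. Dyn. Syst.* **9** (2010), 1263–1283.
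5. P. V. Kuptsov, S. P. Kuznetsov, A. Pikovsky, Hyperbolic chaos of Turing patterns, *Phys. Rev. Lett.* **108** (2012), 194101.
6. V. P. Kruglov, S. P. Kuznetsov, A. Pikovsky, Attractor of Smale–Williams type in autonomous distributed system, arXiv:1401.0454.
7. P. Poláčik, High-dimensional ω-limit sets and chaos in scalar parabolic equations, *J. Differential Equations* **119** (1995), 24–53.
8. S. A. Vakulenko, Dissipative systems generating any structurally stable chaos, *Adv. Differential Equations* **5** (2000), 1139–1178.
9. D. Wilczak, P. Zgliczyński, A geometric method for infinite-dimensional chaos: symbolic dynamics for the Kuramoto–Sivashinsky PDE on the line, *J. Differential Equations* **269** (2020), 8509–8548.
10. M. Cadiot, The Navier–Stokes equations are chaotic, arXiv:2612.09214.
11. L. P. Shilnikov, D. V. Turaev, Simple bifurcations leading to hyperbolic attractors, *Comput. Math. Appl.* **34** (1997), 173–193.
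12. D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Springer, 1981, Chapters 3 and 5.
13. C. Bardos, L. Tartar, Sur l'unicité rétrograde des équations paraboliques et quelques questions voisines, *Arch. Rational Mech. Anal.* **50** (1973), 10–25.
14. J. Milnor, *Dynamics in One Complex Variable*, 3rd ed., Princeton University Press, 2006, §§8 and 10.
15. R. Mañé, Hyperbolicity, sinks and measure in one dimensional dynamics, *Comm. Math. Phys.* **100** (1985), 495–524.
16. M. Shub, Endomorphisms of compact differentiable manifolds, *Amer. J. Math.* **91** (1969), 175–199.
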